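\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\renewcommand{\labelenumi}{\textnormal{(\alph{enumi})}}

\begin{document}

\title{Ample Galois Extensions of Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC-class: 12E30}

\begin{abstract}
We prove that an ample Galois extension of a function field of one
variable over a perfect field of positive characteristic is either
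locally separably closed at some place, or has unbounded ramification
outside each finite set of places. Over $\tilde\bbF_p$ we prove the
converse, with a local-global principle, for all extensions that are
defined by local conditions and allow quadratic ramification almost
everywhere.
\end{abstract}
\maketitle

\section{Introduction}

A field $N$ is {\bf PAC} if each geometrically integral $N$-variety
has an $N$-rational point. It is {\bf ample} (or large) if each
geometrically integral $N$-curve with a simple $N$-rational point has
infinitely many $N$-rational points. PAC fields are ample, and so are
algebraic extensions of ample fields \cite{Pop}. It is a basic problem
to decide which Galois extensions of a finitely generated field $K$
have these properties.

The relative form of the problem is solved: by Bary-Soroker and Jarden
\cite{BJ}, the only Galois extension of $K$ that can be PAC
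\emph{over $K$} is the separable closure $K_s$. For the PAC property
itself there is a local test, due to Frey and Prestel: all Henselian
closures of a PAC field at nontrivial valuations are separably closed
\cite[Cor.~11.5.5]{FrJ}.

For ampleness the classical results are positive. If $K$ is a global
field and $S$ is a finite set of places, then the maximal extension of
$K$ in which $S$ splits totally satisfies a local-global principle,
hence is ample \cite{MB,GPR,Pop}. Thus finitely many places never
obstruct ampleness. This note treats conditions at \emph{all} places,
in positive characteristic. We find a local obstruction, and we show
that for a wide class of extensions it is the only one.

Let $K$ be a function field of one variable over a perfect field $k$
of characteristic $p>0$. For a place $v$ of $K/k$ we denote the
completion by $K_v$ and its separable closure by $K_{v,s}$. A {\bf
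local datum} is a family $\calM=(M_v)_v$ of Galois extensions
$M_v/K_v$, possibly infinite, one for each place. We call $\calM$ {\bf
unbounded} if at least one of the following holds:
\begin{itemize}
\item[(U1)] $M_v=K_{v,s}$ for some $v$.
\item[(U2)] For each integer $e$ there are infinitely many $v$ such
that the ramification index of $M_v/K_v$ is at least $e$.
\end{itemize}

\begin{thm}\label{thm:A}
If $N$ is an ample Galois extension of $K$, then the local datum
$(NK_v)_v$ is unbounded.
\end{thm}

Conversely, each local datum $\calM$ defines a Galois extension
$K_\calM$ of $K$. It consists of all $x\in K_s$ such that
$\tau(x)\in M_v$ for each $v$ and each $K$-embedding
$\tau\colon K_s\to K_{v,s}$. We call $\calM$ {\bf even} if, for all
but finitely many $v$, the field $M_v$ contains all separable
quadratic extensions of $K_v$. If $k$ is algebraically closed and
$p\ne2$, then $K_v$ has only one such extension.

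\begin{thm}\label{thm:B}
Let $k=\tilde\bbF_p$ be the algebraic closure of $\bbF_p$ and let
$\calM$ be an even local datum. Then the following are equivalent:
\begin{enumerate}
\item $\calM$ is unbounded.
\item $K_\calM$ is ample.
\item Let $L$ be a finite extension of $K$ in $K_\calM$ and $V$ a
smooth geometrically integral $L$-variety. If $V^\tau(M_v)\ne\emptyset$
for each $v$ and each $K$-embedding $\tau\colon L\to M_v$, then
$V(K_\calM)$ is Zariski-dense in $V$.
\end{enumerate}
\end{thm}

For example, if $p\ne2$, then the maximal tamely ramified extension of
$\bbF_p(t)$ is ample and satisfies the local-global principle (c). No
Galois extension with bounded ramification indices is ample. We also
obtain a natural non-ample field over which each nonzero abelian
variety has infinite rank. The survey \cite[\S2.4]{BF} notes that no
natural example of this kind was known.

Theorem~\ref{thm:A} uses the curve $y^q=x+tx^q$, where $q$ is a power
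of $p$. That forms of the additive group like this one can have few
rational points goes back to Rosenlicht \cite{Ros}. We combine the
curve with a rational function of the type of Kochen's operator. The
proof of Theorem~\ref{thm:B} is in the tradition of Moret-Bailly's
geometric treatment of Skolem problems \cite{MB}, and its main tool is
Artin's contraction theorem. Moret-Bailly's theorem needs a place at
which nothing is prescribed, and under (U2) there need not be one.
The substitute is the uniform estimate of Lemma~\ref{lem:blowup}. It
plays the role of the capacity hypothesis in theorems of
Fekete-Szeg\H{o} type \cite{Rum}.

These results do not decide the best known cases of the problem,
namely whether $\bbQ_{\rm ab}$ is ample and whether $\bbQ_{\rm solv}$
is PAC. Nor do they decide whether the maximal solvable extension of
$\bbF_p(t)$ is ample.

\section{The local obstruction}

We normalize each place $v$ by $v(K^\times)=\bbZ$ and extend it to
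$K_{v,s}$.

\begin{lemma}\label{lem:kochen}
Let $S$ be a nonempty finite set of places. For each $v\in S$ let
$N_v\ne K_{v,s}$ be a Galois extension of $K_v$. Then there are
$a\in K^\times$ and $f\in K[Z]$ such that, for each $v\in S$ and each
$z\in N_v$, we have $f(z)\ne0$ and $v(az/f(z))\ge0$.
\end{lemma}

\begin{proof}
For $v\in S$ choose $\theta_v\in K_{v,s}\smallsetminus N_v$. Let $d$
be a common multiple of the degrees $[K_v(\theta_v):K_v]$. Multiplying
distinct minimal polynomials of elements $\theta_v+c$ with $c\in K_v$,
we get a monic separable $f_v\in K_v[Z]$ of degree $d$ with no root in
$N_v$. By weak approximation and Krasner's lemma there is a monic
separable $f\in K[Z]$ of degree $d$ with no root in any $N_v$,
$v\in S$.

Fix $v\in S$ and let $\theta$ be a root of $f$. By Krasner's lemma,
$v(z-\theta)$ is bounded above for $z\in N_v$. If $v(z)$ is
sufficiently negative, then $v(z/f(z))=(1-d)v(z)\ge0$. Hence
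$v(z/f(z))$ is bounded below on $N_v$. Now take $a$ with $v(a)$ large
for all $v\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $N_v=NK_v$ and assume that $(N_v)_v$ is not unbounded. Then
$N_v\ne K_{v,s}$ for all $v$. Moreover, there are an integer $e$ and a
nonempty finite set $S$ such that $N_v/K_v$ has ramification index
$e_v\le e$ for each $v\notin S$.

Choose a place $v_0\notin S$ and an element $t\in K$ with $v_0(t)=-1$.
Then $dt\ne0$. Add to $S$ the poles of $t$ other than $v_0$ and the
zeros of $dt$. For $v\notin S\cup\{v_0\}$ there is then a $t_v\in K_v$,
algebraic over $k$, with $v(t-t_v)=1$. Let $q>e+1$ be a power of $p$.
Since $k$ is perfect, $t_v^{1/q}\in K_v$.

\smallskip\noindent\textsc{Claim:} \textsl{Let $v\notin S$ and let
$x,y\in N_v$ satisfy $y^q=x+tx^q$. Then $v(x)\ge0$. If $v=v_0$, then
$v(x)>0$.}

The value group of $N_v$ is $\frac1{e_v}\bbZ$, so no $q$th power in
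$N_v$ has value $\pm1$. If $v\ne v_0$ and $v(x)<0$, then
$v(x^{1-q})\ge(q-1)/e>1$. Hence
$$
(y/x-t_v^{1/q})^q=x^{1-q}+(t-t_v)
$$
has value $1$, which is impossible. If $v=v_0$ and $v(x)\le0$, then
$(y/x)^q=x^{1-q}+t$ has value $-1$, which is also impossible. This
proves the claim.

\smallskip
Let $\varphi(Z)=aZ/f(Z)$ with $a$ and $f$ as in Lemma~\ref{lem:kochen},
and consider the plane curve
$$
\Gamma\colon\qquad Y^q=\varphi(Z)+t\varphi(Z)^q,\qquad f(Z)\ne0.
$$
Since $\varphi'(0)\ne0$, the point $(0,0)$ is simple. The component of
$\Gamma$ through it is therefore geometrically integral.

Let $(z,y)\in\Gamma(N)$ and put $x=\varphi(z)$. Each $K$-embedding of
$N$ into $K_{v,s}$ maps $N$ into $N_v$. By the lemma and the claim,
$x$ is integral at all places of $N$, so $x$ is algebraic over $k$. In
addition, $x$ vanishes above $v_0$. Hence $x=0$, so $z=y=0$. Thus
$\Gamma(N)=\{(0,0)\}$, and $N$ is not ample.
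\end{proof}

\section{The local-global principle}

In this section $k=\tilde\bbF_p$, \ $B$ is the smooth projective
$k$-curve with function field $K$, and $\calM$ is an even local datum.
Each finite extension of $K_v$ is totally ramified.

A finite separable extension $L$ of $K$ lies in $K_\calM$ if and only
if, for each $v$ and each place $w$ of $L$ above $v$, the field $L_w$
has a $K_v$-embedding into $M_v$. In this case the fields $M_w=M_v$
form an even local datum of $L$. It defines the same field $K_\calM$,
and it is unbounded if $\calM$ is. So we may always replace $K$ by such
an $L$.

\begin{lemma}\label{lem:grunwald}
Let $S$ be a finite set of places. For each $v\in S$ let $E_v$ be a
finite Galois extension of $K_v$ in $M_v$. Then $K$ has a finite
extension $L$ in $K_\calM$ such that $L_w\cong E_v$ for each $v\in S$
and each $w$ above $v$.
\end{lemma}

\begin{proof}
Enlarge $S$, with $E_v=K_v$ at the new places, so that
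$S\ne\emptyset$ and $M_v$ contains all separable quadratic extensions
of $K_v$ for $v\notin S$. Let $d\ge3$ be a common multiple of the
degrees $[E_v:K_v]$. For $v\in S$ choose a separable $f_v\in K_v[Z]$ of
degree $d$, each root of which generates $E_v$. By Krasner's lemma,
polynomials of degree $d$ close to $f_v$ have the same property.

Choose divisors $D'\le D$ on $B$ that agree outside $S$, as follows.
At each $v\in S$ the coefficients of $f_v$ are local sections of
$\calO(D)$, and congruence to $f_v$ modulo $\calO(D')$ implies the
required closeness. In addition, $\deg D'\ge2\,{\rm genus}(B)$. Let
$\mathcal A$ be the set of all polynomials of degree at most $d$ with
coefficients in $H^0(B,\calO(D))$ that satisfy these congruences. By
Riemann-Roch, $\mathcal A$ is a nonempty affine space over $k$, and
for $v\notin S$ reduction at $v$ is a surjective affine map from
$\mathcal A$ to the space of binary forms of degree $d$ over $k$.

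The forms divisible by the cube of a linear form make up a closed
subset of codimension $2$. Since $v$ varies on a curve, there is an
$f\in\mathcal A$ whose reduction lies outside that subset for each
$v\notin S$. By Hensel's lemma, all irreducible factors of $f$ over
$K_v$ then have degree at most $2$. So the field $L$ generated over
$K$ by a root of $f$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $V$ be a smooth geometrically integral $K$-variety of dimension
$r\ge1$ with $V(K_v)\ne\emptyset$ for all $v$. Then $V$ contains a
locally closed smooth geometrically integral curve $C$ with
$C(K_v)\ne\emptyset$ for all $v$.
\end{lemma}

\begin{proof}
By the implicit function theorem, $V(K_v)$ is Zariski-dense, so we may
assume that $V$ is affine. By induction it suffices to lower $r$ by
one when $r\ge2$.

Let $\calX\to B$ be a projective model of a compactification of $V$,
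and let $\calU$ be its smooth locus over $B$. Then $\calU$ meets all
but finitely many fibers. In each remaining fiber we repeatedly blow
up the specialization of a fixed point of $V(K_v)$. By N\'eron's
smoothening process \cite[\S3.3]{BLR}, we may thus assume that $\calU$
meets each fiber.

Let $\Delta$ be the closure in $\calX$ of a closed point of $V$ with
separable residue field. Over a nonempty open subset $B_0$ of $B$, the
curve $\Delta$ lies in $\calU$ and is \'etale over $B$. Take $d$ so
large that the forms of degree $d$ vanishing on $\Delta$ generate its
ideal sheaf and embed $\calX\smallsetminus\Delta$. Let $H$ be the zero
scheme of a general such form.

For $x\in\Delta$ above $B_0$, it takes $r\ge2$ independent linear
conditions for $H$ to be nontransversal to the fiber at $x$. So $H$ is
transversal at all these $x$. By Bertini's theorems
\cite[Thm.~6.3]{Jou}, $H$ also meets each of the finitely many other
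fibers transversally at a point of $\calU$, and $H_K$ is geometrically
irreducible and meets $V$. By Hensel's lemma and the density above,
the smooth locus of $H\cap V$ has a $K_v$-point for each $v$.
\end{proof}

The next lemma is the heart of the proof. It is essential that its
constant does not depend on $e$.

\begin{lemma}\label{lem:blowup}
For each $\gamma\ge0$ there is an integer $b\ge1$ with the following
property. Let $X\to B$ be a morphism from a smooth projective surface
with geometrically integral generic fiber. Suppose the fiber above $v$
is integral of arithmetic genus $\gamma$, let $x$ be a point on it,
and let $e\ge2b$. Then there are a sequence of point blowups
$\mu\colon X_1\to X$ above $x$ and an exceptional curve $G$ such that:
\begin{enumerate}
\item Let $E_1^*,\ldots,E_s^*$ be the total transforms of the
successive exceptional curves, and put $m_i=\ord_G(E_i^*)$. Then
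$\sum_im_i^2\le(2b+1)m_1^2$.
\item Let $L/K$ be a finite separable extension all of whose local
degrees above $v$ equal $e$. Then, on the normalization of $X_1$ in
$Lk(X)$, each curve above $G$ has multiplicity one in its fiber over
the curve of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the fiber and $\pi\in K$ a uniformizer at $v$. Blow up $x$,
and then the singular points above $x$ of the strict transforms of
$F$. Each blowup of a singular point lowers the arithmetic genus, so
there are at most $\gamma$ of them, and each center has multiplicity
at most $\gamma+1$. The resulting strict transform is smooth above $x$
and has intersection number at most $\gamma+1$ with each exceptional
curve. Choose one of its branches above $x$ and blow up $\gamma+1$
more times along it.

We arrive at a point $y$ where the strict transform meets exactly one
exceptional curve, and does so transversally. So there are local
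parameters $z,u$ at $y$ such that $u=0$ is exceptional,
$$
\pi=zu^a,
$$
and the relative canonical divisor over $X$ is given by $u^\kappa$.
Since at most $2\gamma+2$ blowups were used, $a$ and $\kappa$ are
bounded by an integer $b$ that depends only on $\gamma$.

As $e\ge2a$, there is an integer $j$ with $e/(2a)\le j<e/a$. Let $\nu$
be the monomial valuation at $y$ with $\nu(u)=j$ and $\nu(z)=e-aj$.
Then $\nu(\pi)=e$ and $0<\nu(z)\le a\nu(u)$. Further toric blowups
extract a curve $G$ with $\nu=h\cdot\ord_G$, where $h=\gcd(e,j)$.

\smallskip\noindent\textsl{Proof of (a).} The number $m_1$ is the
order along $G$ of the maximal ideal of $x$. Hence $m_1\ge\ord_G(u)$,
and $0\le m_i\le m_1$ for all $i$. The relative canonical divisor of
$\mu$ is $\sum_iE_i^*$, and $dz\wedge du/(zu)$ has a simple pole along
$G$. Therefore
$$
1+\sum_im_i=\ord_G(z)+(\kappa+1)\ord_G(u)
\le(a+\kappa+1)\ord_G(u)\le(2b+1)m_1 .
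$$
Since $\sum_im_i^2\le m_1\sum_im_i$, this gives (a).

\smallskip\noindent\textsl{Proof of (b).} The value group of $\nu$ is
$h\bbZ$. Its residue field is $k(\xi)$, where $\xi$ is the residue of
$u^{e/h}/\pi^{j/h}$. Let $\nu'$ be an extension of $\nu$ to $Lk(X)$,
let $w$ be the induced place of $L$, and let $\varpi$ be a uniformizer
at $w$. Then $\nu'(\varpi)=1$, so the ramification index of $\nu'/\nu$
is at least $h$. The residue $\eta$ of $u/\varpi^j$ satisfies
$\eta^{e/h}\in k^\times\xi$, so the residue degree is at least $e/h$.
On the other hand, the local degree of $\nu'/\nu$ is at most
$[L_w:K_v]=e$. So the ramification index equals $h$. This means that
$\varpi$ is a uniformizer of $\nu'$.
\end{proof}

We also need the following theorem of Artin.

\begin{lemma}[{\cite[Thm.~2.9]{Art}}]\label{lem:artin}
Let $X$ be a smooth projective surface over $\tilde\bbF_p$ and
$\Sigma$ a finite set of integral curves on $X$ with negative definite
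intersection matrix. Then there is a birational morphism from $X$ onto
a normal projective surface that maps the curves of $\Sigma$ to points
and is an isomorphism outside them.
\end{lemma}

\begin{proposition}\label{prop:main}
Let $C$ be a smooth geometrically integral $K$-curve with
$C(K_v)\ne\emptyset$ for all $v$. Suppose that $\calM$ is unbounded or
that $C$ is projective. Then $C(K_\calM)$ is infinite.
\end{proposition}

\begin{proof}
The proof has three parts.

\smallskip\noindent\textsc{Part A:} \textsl{Making the nonsmooth locus
negative.} Let $X$ be a smooth projective surface with a morphism to
$B$ whose generic fiber is the regular completion of $C$. All fibers
are connected, and almost all are integral of the same arithmetic
genus $\gamma$. Since $C(K_v)\ne\emptyset$, each fiber has a component
of multiplicity one.

Let $\Sigma$ be the finite set of curves along which $X\to B$ is not
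smooth. It consists of the multiple components of fibers and of
horizontal curves $T_1,\ldots,T_m$. If $C$ is projective, then $m=0$.
For a real divisor $A$ supported on $\Sigma$, write $a_i$ for the
coefficient of $T_i$. By Zariski's lemma, the form $A^2$ is negative
definite on the subspace $a_1=\cdots=a_m=0$. So there is a positive
integer $n$ such that
\begin{equation}\label{eq:neg}
A^2-n\sum_{i=1}^ma_i^2<0\qquad\text{for all }A\ne0
\text{ supported on }\Sigma .
\end{equation}
We now define a blowup $\mu\colon X_1\to X$, a set $\Sigma_1$ of
curves on $X_1$, and a finite extension $L$ of $K$ in $K_\calM$.

\smallskip\textsl{Case 0: $m=0$.} Take $X_1=X$, \ $\Sigma_1=\Sigma$,
and $L=K$.

\smallskip\textsl{Case 1: $m>0$ and $M_{v_0}=K_{v_0,s}$ for some
$v_0$.} For each $i$, blow up $n$ times a point above $v_0$ on the
strict transform of $T_i$. Let $\Sigma_1$ consist of the strict
transforms of the curves of $\Sigma$, and let $L=K$.

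\smallskip\textsl{Case 2: $m>0$ and {\rm(U1)} fails.} Then (U2) holds.
Let $b$ be as in Lemma~\ref{lem:blowup}. For each $i$ choose $(2b+1)n$
points on $T_i$. We take all these points in distinct integral fibers,
above places $v$ at which $M_v$ contains a finite Galois extension
$E_v$ of $K_v$ of degree at least $2b$. At each chosen point $x$
perform the blowups of Lemma~\ref{lem:blowup} with $e=[E_v:K_v]$, and
let $G_x$ be the resulting curve. Let $\Sigma_1$ consist of the strict
transforms of the curves of $\Sigma$ and of all exceptional curves
other than the $G_x$. Let $L$ be the field that
Lemma~\ref{lem:grunwald} gives for the $E_v$.

\smallskip
We claim that $\Sigma_1$ is negative definite. Distinct curves
intersect nonnegatively, so it suffices to show that $D^2<0$ for each
effective real divisor $D\ne0$ supported on $\Sigma_1$. Put
$A=\mu_*D$ and write
$$
D=\mu^*A-\sum_lc_lE_l^*,\qquad\text{so that}\qquad
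D^2=A^2-\sum_lc_l^2 ,
$$
where the $E_l^*$ are the total transforms of all exceptional curves.
If $A=0$, then $D^2<0$. Otherwise, by \eqref{eq:neg}, it suffices to
show that $\sum_lc_l^2\ge n\sum_ia_i^2$.

In Case 0 there is nothing to prove. In Case 1, $D$ is the strict
transform of $A$, so $c_l\ge a_i$ for each of the $n$ blowups made on
$T_i$. In Case 2, let $x$ be one of the points chosen on $T_i$, and
number the blowups above $x$ from $1$ to $s$. Since $G_x$ does not
occur in $D$ and $A$ is effective,
$$
\sum_{l=1}^sc_lm_l=\ord_{G_x}(\mu^*A)\ge a_im_1 .
$$
By the Cauchy-Schwarz inequality and Lemma~\ref{lem:blowup}(a),
$\sum_{l=1}^sc_l^2\ge a_i^2/(2b+1)$. Summation over the chosen points
proves the claim.

\smallskip\noindent\textsc{Part B:} \textsl{Contraction and base
change.} Let $X_1\to Y$ be the contraction of $\Sigma_1$ given by
Lemma~\ref{lem:artin}. Let $B'$ be the curve of $L$, and let $X'$ and
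$Y'$ be the normalizations of $X_1$ and $Y$ in $L(C)$. Let
$U\subseteq X'$ be the complement of the inverse image of $\Sigma_1$.
Then $U$ is also an open subset of the projective surface $Y'$, with
finite complement.

In Case 1 let $U_0$ be $U$ with the fiber above $v_0$ removed. In the
other cases let $U_0=U$. The generic fiber of $U_0\to B'$ is smooth,
since the $T_i$ have been removed. Each component of a closed fiber of
$U_0$ lies above a curve $G_x$ or above a component of multiplicity
one. So it has multiplicity one, by Lemma~\ref{lem:blowup}(b) in the
first case and because smoothness is preserved by base change in the
second. Hence $U_0\to B'$ is smooth outside a finite set.

\smallskip\noindent\textsc{Part C:} \textsl{A general multisection.}
Embed $Y'$ in a projective space and let $Z$ be its intersection with
a general quadric. Then $Z$ is contained in $U$, avoids the nonsmooth
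points of $U_0\to B'$, and contains no member of any given finite set
of curves.

Quadrics separate closed subschemes of length at most $3$. So, at a
given smooth point of $U_0\to B'$, it takes $i$ independent linear
conditions for $Z$ to meet the fiber with multiplicity at least $i$,
for $i=2,3$. As $U_0$ has dimension $2$, all local intersection
numbers of $Z$ with the fibers of $U_0$ are at most $2$. As the fibers
have dimension $1$, these numbers equal $1$ on any given finite set of
fibers of $U_0$. We take that set to be nonempty, and to include each
fiber of $U_0$ above a place $w$ at which $M_w$ does not contain all
separable quadratic extensions of $L_w$.

It follows that each component of $Z$ is horizontal and defines a
closed point $P$ of $C_L$, which we may take outside any given finite
set. The extension $L(P)/L$ is unramified at some place, so it is
separable. Apart from the place $v_0$ of Case 1, where there is no
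condition, its local degrees are at most $2$, and they equal $1$ at
the places just specified. Thus each completion of $L(P)$ embeds into
the corresponding $M_w$. Consequently $L(P)\subseteq K_\calM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Condition (c), applied to a smooth curve with an $L$-rational point,
gives (b). Since $K_\calM K_v\subseteq M_v$, Theorem~\ref{thm:A} shows
that (b) implies (a).

Assume (a), and let $L$ and $V$ be as in (c). We may assume that $L=K$
and $\dim V\ge1$. By Hensel's lemma, $V(K_v)\ne\emptyset$ for almost
all $v$. At each remaining place, $V$ has a point over a finite Galois
extension of $K_v$ in $M_v$. After an extension of $K$ as in
Lemma~\ref{lem:grunwald}, we have $V(K_v)\ne\emptyset$ for all $v$.
The same then holds for each nonempty open subset of $V$. By
Lemma~\ref{lem:curve} and Proposition~\ref{prop:main}, each such
subset has a $K_\calM$-rational point.
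\end{proof}

\section{Consequences}

Let $K$ be a global function field of odd characteristic $p$, and let
$n$ be a supernatural number prime to $p$. Denote by $K_n$ the maximal
Galois extension of $K$ all of whose ramification indices divide $n$.
It contains $K\tilde\bbF_p$, and over that field it is defined by a
local datum. The datum is even if $2\mid n$, and it is unbounded if
and only if $n$ is infinite. So Theorem~\ref{thm:B} gives:

\begin{corollary}
If $2\mid n$, then $K_n$ is ample if and only if $n$ is infinite. In
particular, the maximal tamely ramified extension of $K$ is ample, and
a smooth geometrically integral $K$-variety has a point over it as
soon as it has a point over a tamely ramified extension of each
completion of $K$.
\end{corollary}

\begin{corollary}
No finite extension of $K_2$ is ample, but the perfect closure of
$K_2$ is ample. Each nonzero abelian variety over $K_2$ has infinite
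rank.
\end{corollary}

\begin{proof}
A finite extension of $K_2$ is contained in $N^{1/q}$, where $N$ is a
Galois extension of $K$ that is finite over $K_2$, and $q$ is a power
of $p$. The ramification indices of $N/K$ are bounded. By
Theorem~\ref{thm:A}, the field $N^{1/q}\cong N$ is not ample. Hence
the given extension is not ample either.

Let $\Omega$ be the perfect closure of $K_2$. A geometrically integral
$\Omega$-curve with a simple rational point has a smooth projective
model with a rational point. A power of the Frobenius automorphism of
$\Omega$ carries the model and the point to ones defined over a finite
extension of $K\tilde\bbF_p$ in $K_2$. By the projective case of
Proposition~\ref{prop:main}, the curve has infinitely many
$\Omega$-rational points. So $\Omega$ is ample.

By Fehm and Petersen \cite{FP}, a nonzero abelian variety over an
ample field that is not algebraic over a finite field has infinite
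rank. For an abelian variety $A$ over $K_2$, the group
$A(\Omega)/A(K_2)$ is torsion. This gives the last statement.
\end{proof}

\begin{corollary}
Let $F$ be an infinite finitely generated field of characteristic
$p>0$, and let $N$ be a Galois extension of $F$ whose group has finite
exponent prime to $p$. Then $N$ is not ample.
\end{corollary}

\begin{proof}
Let $t_1,\ldots,t_d$ be a transcendence base of $F$, and let $k$ be the
algebraic closure of $\bbF_p(t_2,\ldots,t_d)$. The inertia groups of
$Nk/Fk$ are tame, hence cyclic of bounded order. By
Theorem~\ref{thm:A}, the algebraic extension $Nk$ of $N$ is not ample.
\end{proof}

Evenness is needed above only to absorb the simple tangencies of a
general multisection.

\begin{problem}
Is $K_\calM$ ample for each unbounded local datum $\calM$ of a
function field of one variable over $\tilde\bbF_p$?
\end{problem}

\end{document}
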